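\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zp}{Z(p^\infty)}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\se}{\subseteq}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Hereditarily Separable Groups of Arbitrary Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eklof, Mekler and Shelah characterized the existence of a non-free hereditarily separable group of cardinality $\aleph_1$ by a uniformization principle. We obtain a characterization for every uncountable cardinal. The general principle carries arithmetic weights. We prove that the weights can be removed at $\aleph_2$, and that consistently they cannot be removed at $\aleph_3$. We also answer the question of those authors about a p.i.d.\ with a single prime.
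\end{abstract}

\section*{Introduction}

A torsion-free abelian group is {\bf separable} when each of its pure subgroups of finite rank is a free summand, and {\bf hereditarily separable} when all its subgroups are separable. Free groups have this property, and so do Whitehead groups, the groups $G$ with $\Ext(G,\Z)=0$.

Eklof, Mekler and Shelah \cite{EMS} proved that a non-free hereditarily separable group of cardinality $\aleph_1$ exists exactly when some ladder system on a stationary subset of $\omega_1$ has monochromatic uniformization for $\omega$ colours. Our main theorem removes the restriction on the cardinality.

\begin{theorem}\label{main}
(i) Let $\lambda$ be any uncountable cardinal. There is a non-free hereditarily separable group of cardinality $\lambda$ if and only if some stationary system of size at most $\lambda$ satisfies weighted monochromatic uniformization.

(ii) Let $n$ be $1$ or $2$. There is a non-free hereditarily separable group of cardinality $\aleph_n$ if and only if some stationary system of width $n$ and size at most $\aleph_n$ satisfies monochromatic uniformization over $\Zp$ for every prime $p$.
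\end{theorem}

Here are the definitions. For a sequence $s$ write $s[n]=\langle s(0),\dots,s(n)\rangle$. A {\bf system} of {\bf width} $w$, where $0<w<\omega$, is a family $\eta=\{\eta^k_i\colon i\in I,\ k<w\}$ of functions with domain $\omega$. Its {\bf size} is $|I|$. The {\bf nodes} of $i$ are the finite sequences $\eta^k_i[n]$. The system is {\bf stationary} if there is no countable-to-one function which chooses a node of each $i\in I$. It satisfies {\bf monochromatic uniformization over} an abelian group $A$ if for every $c\colon I\to A$ there are $A$-valued functions $f_k$ on the nodes such that, for each $i$,
\[
\sum_{k<w}f_k(\eta^k_i[n])=c(i)\qquad\text{for almost all }n .
\]
(``Almost all'' allows finitely many exceptions.) The weighted version is defined in the next section.

By Fodor's lemma, a ladder system on a stationary subset of $\omega_1$ is a stationary system of width $1$. In width $1$ only the cardinality of $A$ matters. So the case $n=1$ of (ii) is the theorem of \cite{EMS}, up to the coding of nodes by ordinals used there. The case $n=2$ says that the same principle works at $\aleph_2$ if each colour is obtained by adding the values on two ladders. One ladder is not enough (see the end of section~\ref{cons}).

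One would like (ii) to hold at all cardinals, with a suitable finite number of ladders. This is not provable, and $\aleph_2$ is the exact limit.

\begin{theorem}\label{sharp}
It is consistent with ZFC that the following all hold:

(i) there is a non-free Whitehead group, hence a non-free hereditarily separable group, of cardinality $\aleph_3$;

(ii) no stationary system, of any size or width, satisfies monochromatic uniformization over any non-zero abelian group;

(iii) no ladder system on a stationary subset of a regular uncountable cardinal, whatever the lengths of its ladders, satisfies monochromatic uniformization for two colours.
\end{theorem}

The closest earlier work above $\aleph_1$ is that of Eklof and Shelah \cite{ES}. They characterize the existence of a $\lambda$-free, non-free Whitehead group of cardinality $\lambda$ by means of a $\lambda$-system equipped with primes and integer coefficients. Theorem~\ref{main}(i) is a counterpart for hereditarily separable groups, although it does not address $\lambda$-freeness. Like theirs, our general principle retains arithmetic data from the group, and most of our work goes into deciding when these data can be dropped. For more recent work on uniformization and Whitehead groups at $\aleph_1$, see \cite{PS}.

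Section~\ref{suff} proves the sufficiency of both conditions in Theorem~\ref{main}. Their necessity is proved in sections~\ref{nec} and~\ref{remove}. Theorem~\ref{sharp} is proved in section~\ref{cons}, the only section that uses forcing. Section~\ref{one} answers the first question at the end of \cite{EMS}.

\section*{Preliminaries}

All groups are abelian. We write $J_p$ for the $p$-adic integers and $\Q_p$ for the $p$-adic numbers. For $x\in\Q_p$, let $\{x\}_p$ be the image of $x$ in
\[
\Q_p/J_p=\Z[1/p]/\Z=\Zp\se\Q/\Z .
\]
The endomorphism ring of $\Zp$ is $J_p$. Every homomorphism from a $\Q$-vector space $V$ to $\Zp$ has the form $\{\varphi\}_p$ for a linear map $\varphi\colon V\to\Q_p$.

{\bf Weights} for a system are vectors $v_{i,n}\in\Q^r$ ($i\in I$, $n\in\omega$), for one $r\ge1$, such that for each $i$ the vectors $v_{i,n}$ have no common denominator. Equivalently, the group $H_i$ which they generate is not free. The system satisfies {\bf weighted monochromatic uniformization} if it has weights with the following property. For every prime $p$ and every $c\colon I\to\Q_p^r$ there are a unit $u$ of $J_p$, a function $a\colon I\to\Q^r$, and $\Q/\Z$-valued functions $f_k$ on the nodes such that
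\begin{equation}\label{W}
\sum_{k<w}f_k(\eta^k_i[n])=v_{i,n}\cdot a(i)+\{u\,v_{i,n}\cdot c(i)\}_p
\end{equation}
in $\Q/\Z$, for all $i$ and $n$. The rational vector $a(i)$ takes over the role of the finitely many exceptions.

The non-stationary subsets of $I$ form a $\sigma$-ideal which contains the singletons. To {\bf refine} a system is to attach to each $\eta^k_i(n)$ a label from a fixed countable set. This preserves stationarity and both kinds of uniformization.

We use Pontryagin's criterion: a countable torsion-free group is free if its subgroups of finite rank are free. We also use Shelah's singular compactness theorem \cite{Sh75} in two forms. A group of singular cardinality is free if all its smaller subgroups are free. A family of countable sets, of singular cardinality, has a transversal if all its smaller subfamilies do.

A homomorphism $G\to\Q/\Z$ {\bf lifts} if it is induced by a homomorphism $G\to\Q$. A group is a Whitehead group exactly when all such homomorphisms lift. The next lemma is the corresponding test for hereditary separability. Its first half isolates the use of subgroups with quotient $\Zp$ in \cite[\S2]{EMS}.

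\begin{lemma}\label{lift}
A torsion-free group $G$ is hereditarily separable if and only if, for every prime $p$ and every homomorphism $\chi\colon G\to\Zp$, there is a unit $u$ of $J_p$ such that $u\chi$ lifts.
\end{lemma}

\proof
Let $G$ be hereditarily separable and $\chi\neq0$. Put $B=\ker\chi$ and choose $x$ with $\chi(x)=1/p$. Then $px=kb$, where $b$ generates a cyclic summand of $B$. Since $x\notin B$, the integer $k$ is prime to $p$. A homomorphism $h\colon B\to\Z$ with $h(b)=1$ extends to $h\colon G\to\Z[1/p]$. Modulo $\Z$ it vanishes on $B$, so it equals $u\chi$ for some $u\in J_p$. As $h(x)=k/p$, $u$ is a unit.

Conversely, the lifting condition passes to subgroups because $\Zp$ is injective. So it suffices to deduce that $G$ is separable. If $x\notin pG$, apply the condition to a $\chi$ of order $p$ with $\chi(x)\ne0$, and multiply the lift by $p$. This gives $h\colon G\to\Z$ with $p\nmid h(x)$.

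The same argument applies in any subgroup, so each subgroup of rank one is cyclic or divisible. The group $\Q$ fails the condition, since $\Hom(\Q,\Z[1/p])=0$. Hence all subgroups of rank one are cyclic. If $x\neq 0$ generates a pure subgroup, the ideal $\{h(x)\colon h\in\Hom(G,\Z)\}$ lies in no $p\Z$, so $\Z x$ is a summand. By induction on rank, every pure subgroup of finite rank is a free summand. \qed

In particular, adding a free summand preserves hereditary separability. It is therefore enough to construct groups of cardinality at most $\lambda$.

\section{Sufficiency}\label{suff}

Given a system with weights, let $V$ be the $\Q$-vector space with a basis consisting of elements $y_{i,l}$ ($i\in I$, $l<r$) and $x_{k,t}$ ($k<w$, $t$ a node). Write $y_i=(y_{i,l})_{l<r}$. The {\bf group of the system} is the subgroup $G$ of $V$ generated by the elements
\[
z_{i,n}=v_{i,n}\cdot y_i-\sum_{k<w}x_{k,\eta^k_i[n]} .
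\]
Its cardinality is at most $|I|+\aleph_0$.

\begin{theorem}\label{suffthm}
If the system is stationary, then $G$ is not free. If the system satisfies weighted monochromatic uniformization with the given weights, then $G$ is hereditarily separable.
\end{theorem}

\proof
Suppose $G$ is free, and extend a basis of $G$ to a second basis of $V$. For each node $t$, a closure argument gives a countable subspace $V_t$ which contains the $x_{k,t}$ and is spanned both by a subset of the first basis and by a subset of the second.

There is an $i$ such that no $y_{i,l}$ lies in $V_t$ for any node $t$ of $i$; otherwise we would have a countable-to-one choice of nodes. Let $W$ be the sum of the $V_t$ over the nodes of this $i$. Since $W$ is spanned by part of the second basis, the image of $G$ in $V/W$ is free. Since $W$ is spanned by part of the first basis, the $y_{i,l}$ are independent modulo $W$. Thus the images of the $z_{i,n}$ generate a copy of the non-free group $H_i$, a contradiction.

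For the second assertion, let $\chi\colon G\to\Zp$ be given. Extend it to $V$ and write it as $\{\varphi\}_p$. Apply (\ref{W}) to the colouring $c(i)=\varphi(y_i)$. Choose a linear map $h\colon V\to\Q$ with
\[
h(y_i)=-a(i),\qquad h(x_{k,t})\equiv\{u\varphi(x_{k,t})\}_p-f_k(t)\pmod\Z .
\]
By (\ref{W}), $h$ agrees modulo $\Z$ with $u\chi$ on every $z_{i,n}$. Now use Lemma~\ref{lift}. \qed

Sufficiency in Theorem~\ref{main}(ii) follows from this theorem and the next proposition.

\begin{proposition}
A system of width at most $2$ which satisfies monochromatic uniformization over every $\Zp$ satisfies weighted monochromatic uniformization.
\end{proposition}

\proof
We treat width $2$; in width $1$ take all functions with subscript $1$ to be zero. Let $P_n$ be the product of the first $n$ primes. We use $r=1$ and $v_{i,n}=1/P_n$.

Fix $p$ and $c\colon I\to\Q_p$. The group $A=\Q_p/pJ_p=\Z[1/p]/p\Z$ is isomorphic to $\Zp$. So there are $A$-valued $f_0,f_1$ such that $f_0(\eta^0_i[n])-f_1(\eta^1_i[n])=c(i)+pJ_p$ for almost all $n$. Let $s\colon A\to\Z[1/p]$ choose representatives. For a node $t$ of length $n+1$, let $g_k(t)$ be the number
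\[
s(f_k(t[0]))+\sum_{m<n}s\bigl(f_k(t[m+1])-f_k(t[m])\bigr),
\]
rounded down to a multiple of $p^{-n}$.

Fix $i$ and put $F_n=g_0(\eta^0_i[n])-g_1(\eta^1_i[n])\in p^{-n}\Z$. The $m$th summands for $k=0$ and $k=1$ agree when $m$ is large. So, before rounding, the difference is eventually a constant $b\in\Z[1/p]$, and $b\equiv c(i)\pmod{pJ_p}$. Rounding preserves this difference once $p^nb\in\Z$. Hence $F_n=b$ for almost all $n$.

Choose integers $\epsilon_n\equiv1\pmod{p^{n+1}}$ which are divisible by every prime factor of $P_n$ other than $p$. For $t$ of length $n+1$ define
\[
f'_k(t)=\frac{(-1)^k}{P_n}\sum_{m<n}(\epsilon_{m+1}-\epsilon_m)g_k(t[m])\in\Q/\Z .
\]
Then $S_n=\sum_kf'_k(\eta^k_i[n])$ equals $P_n^{-1}\sum_{m<n}(\epsilon_{m+1}-\epsilon_m)F_m$. For large $n$ this is $(a+\epsilon_nb)/P_n$, where $a\in\Q$ does not depend on $n$. Also, for large $n$, the number $\epsilon_nb/P_n$ lies in $\Z[1/p]$ and is congruent to $c(i)/P_n$ modulo $J_p$. Thus
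\[
S_n=a/P_n+\{c(i)/P_n\}_p
\]
for large $n$. Since $(\epsilon_{n+1}-\epsilon_n)F_n\in P_n\Z$, we have $(P_{n+1}/P_n)S_{n+1}=S_n$ for every $n$. The right-hand side satisfies the same recursion. So the equation holds for all $n$, and this is (\ref{W}) with $u=1$. \qed

\section{Necessity}\label{nec}

Call a group $H$ with $\Z^r\se H\se\Q^r$, $r\geq 1$, {\bf basic} if $\Hom(H,\Z)=0$ and either $pH\ne H$ for all primes $p$, or $H=\Z[1/q]$ for a prime $q$. The next lemma is a reduced form of Shelah's construction of a $\lambda$-system from a non-free group (see \cite[\S VII.3]{EM} or \cite{ES}).

\begin{lemma}\label{decomp}
Let $A\se A'$ be subgroups of a $\Q$-vector space $V$, and suppose that $A'/A$ is torsion-free, not free, and of cardinality $\kappa$. Then there are a non-empty set $I$ with $|I|\le\kappa$ and, for each $i\in I$, a basic group $H_i\se\Q^{r_i}$, a tuple $y_i\in(A')^{r_i}$, and a finite, possibly empty, list of subspaces $W^k_i$ of $V$, such that:

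(a) the entries of all the $y_i$ together are linearly independent modulo $\Q A$;

(b) $v\cdot y_i\in A'+\Q A+\sum_kW^k_i$ for all $v\in H_i$;

(c) no countable-to-one function assigns to every $i\in I$ a finite subset of one of the $W^k_i$;

(d) if $\kappa\le\aleph_n$, then all the lists have length at most $n$.
\end{lemma}

\proof
We use induction on $\kappa$. If $\kappa=\aleph_0$, take a non-free subgroup $H$ of $A'/A$ of least rank. This rank is finite, and $\Hom(H,\Z)=0$ by minimality. If $qH=H$ for some prime $q$, replace $H$ by a subgroup isomorphic to $\Z[1/q]$. Identify $H$ with a basic group and lift the standard basis to a tuple $y$ in $A'$. Take $I$ to be a singleton, with the empty list.

Let $\kappa$ be uncountable. We may assume that all smaller subgroups of $A'/A$ are free, so $\kappa$ is regular. Since $A'/A$ is not free, it is the union of a continuous chain of pure subgroups $A_\alpha/A$ ($\alpha<\kappa$), each of cardinality less than $\kappa$, such that
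\[
S=\{\alpha\colon A_{\alpha+1}/A_\alpha\text{ is not free}\}
\]
is stationary \cite[\S IV.1]{EM}. Fix representatives in $A'$ for the elements of $A'/A$, and let $W_\alpha$ be spanned by the representatives of the elements of $A_\alpha/A$. The $W_\alpha$ form a continuous chain, $|W_\alpha|<\kappa$, and $\Q A_\alpha=\Q A+W_\alpha$.

For $\alpha\in S$, apply the induction hypothesis to $A_\alpha\se A_{\alpha+1}$ to get an index set $I_\alpha$, and add $W_\alpha$ to each of its lists. Let $I$ be the disjoint union of the $I_\alpha$. Clauses (a), (b) and (d) are immediate.

A countable-to-one function as in (c) must, for each $\alpha\in S$, assign a finite subset of $W_\alpha$ to some member of $I_\alpha$. By Fodor's lemma the same finite set is assigned $\kappa$ times, which is impossible. \qed

\begin{theorem}\label{necthm}
If there is a non-free hereditarily separable group $G$ of cardinality $\lambda$, then some stationary system of size at most $\lambda$ satisfies weighted monochromatic uniformization. If $\lambda=\aleph_n$, its width can be taken to be $n$. Moreover, we can arrange that $\Hom(H_i,\Z)=0$ for all $i$ and that one of the following holds:

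(A) $pH_i\ne H_i$ for all $i$ and all primes $p$;

(B) $r=1$, and there is a prime $q$ such that $v_{i,m}=q^{-m}$ for all $i$ and $m$.
\end{theorem}

\proof
Apply Lemma~\ref{decomp} with $A=0$, $A'=G$ and $V=\Q\otimes G$. Whenever $I$ is divided into countably many parts, one part still satisfies (c). So we may assume that all the $r_i$ equal $r$, that all lists have length $w$, and that either (A) holds or all the $H_i$ equal one group $\Z[1/q]$. Subgroups of $G$ of finite rank are free, so $w>0$ by (a) and (b).

Choose generators $v_{i,m}$ of $H_i$, taking $q^{-m}$ in the second case. By (b) we can choose $\eta^k_i(m)\in W^k_i$ such that
\begin{equation}\label{rel}
v_{i,m}\cdot y_i-\sum_{k<w}\eta^k_i(m)\in G .
\end{equation}
This system is stationary by (c), because only countably many nodes have a given range.

Let $p$ and $c\colon I\to\Q_p^r$ be given. By (a) there is a linear $\varphi\colon V\to\Q_p$ with $\varphi(y_i)=c(i)$ for all $i$. Lemma~\ref{lift} provides a unit $u$ and a linear $h\colon V\to\Q$ such that the homomorphism $\psi=\{u\varphi\}_p-h\colon V\to\Q/\Z$ vanishes on $G$. Put $a(i)=-h(y_i)$, and let $f_k(t)$ be the value of $\psi$ on the last entry of $t$. Applying $\psi$ to (\ref{rel}) gives (\ref{W}).

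If $\lambda=\aleph_n$, then $w\le n$. The width can be increased by repeating a sequence and using the zero function on the copy. \qed

This completes the proof of Theorem~\ref{main}(i).

\section{Removing the weights}\label{remove}

In width $2$, equation (\ref{W}) presents a coded form of the colour as a sum of two sequences. We must process each sequence separately so that the two results add up to the colour itself. The idea resembles the two-party share conversion of \cite{BGI}. The tool is the orthogonal marker method of Gao and Jackson \cite{GJ}. We prove a version of their construction with the uniformity that we need. Distances in $\R^d$ are taken in the maximum norm.

\begin{lemma}\label{markers}
For each $d\ge1$ there are positive numbers $R_m$ with the following property. Let $\Lambda_m$ ($m\in\omega$) be subgroups of $\R^d$ such that the non-zero elements of $\Lambda_m$ have norm greater than $R_m$. Then there are functions $S_n\colon\prod_{m\le n}\R^d/\Lambda_m\to\R^d$, depending only on $\Lambda_0,\dots,\Lambda_n$, such that for all $x,x'\in\prod_m\R^d/\Lambda_m$ and $a\in\R^d$:

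(a) $S_n(x[n])$ belongs to the coset $x(n)$;

(b) if $x'(m)=x(m)+a$ for almost all $m$, then $S_n(x'[n])=S_n(x[n])+a$ for almost all $n$.
\end{lemma}

\proof
Put $K=(d+1)21^d$, $\varepsilon=1/(10dK)$, $\ell_m=(20/\varepsilon)^m$ and $R_m=20\ell_m$. Let $D_m$ be maximal among the $\Lambda_m$-invariant subsets of $\R^d$ whose points are at least $\ell_m$ apart. Every point of $\R^d$ is within $\ell_m$ of $D_m$. Number the $\Lambda_m$-orbits in $D_m$ by natural numbers and fix a representative of each. Given $x$, let $E_m=D_m+x(m)$, with its points numbered accordingly.

For $n\ge m$ and $z\in E_m$ we shall choose a closed cube $C^n_{m,z}$ with centre $z$ and radius in $[\ell_m,2\ell_m]$. Given these cubes, let $P^n_m(y)$ be the point $z\in E_m$ of least number such that $y\in C^n_{m,z}$. It is unique, since points with the same number are more than $R_m$ apart. Put
\[
T^n_m=P^n_n\circ\dots\circ P^n_{m+1}\circ P^n_m .
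\]
Call $z\in E_m$ {\em $n$-active} if $n=m$, or if $n>m$ and $T^n_{m+1}$ is not constant on the ball of radius $10\ell_m$ about $z$. We require:
\begin{quote}
$(*)$ if $m\le n'<n$, if $z\in E_m$ is $n$-active and $z'\in E_m$ is $n'$-active, and if $|z-z'|\le10\ell_m$, then any two parallel faces of $C^n_{m,z}$ and $C^{n'}_{m,z'}$ lie in hyperplanes more than $\varepsilon\ell_m$ apart.
\end{quote}
For the values of $n$ for which it has been arranged, $(*)$ implies:
\begin{quote}
$(**)$ on a ball $B$ of radius $\varepsilon\ell_m/2$, the map $T^n_m$ is non-constant for at most $d$ values of $n$.
\end{quote}
Indeed, suppose that $T^n_m$ separates $y,y'\in B$. Then $P^n_m(y)$ and $P^n_m(y')$ are distinct, within $5\ell_m$ of each other, and both $n$-active. The cube of the one with the smaller number contains exactly one of $y,y'$, so one of its faces meets $B$. By $(*)$, faces obtained in this way for different $n$ are not parallel. This proves $(**)$.

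We choose the cubes by induction on $n$ and, for fixed $n$, by downward induction on $m$. Since $10\ell_m=\varepsilon\ell_{m+1}/2$, statement $(**)$ for $m+1$ shows that each $z'\in E_m$ is $n'$-active for at most $d+1$ values $n'<n$. At most $21^d$ points of $E_m$ lie within $10\ell_m$ of a given $z$. So $(*)$ compares $C^n_{m,z}$ with at most $K$ earlier cubes, and it excludes a set of radii of measure at most $8dK\varepsilon\ell_m<\ell_m$. Take the first remaining radius in a fixed well-ordering of $\R$.

The map $T^n_m$ depends only on the numbered sets $E_m,\dots,E_n$, and its construction commutes with translations. Let $S_n(x[n])$ be $T^n_0(0)$ minus the representative in $D_n$ which has the same number. Then (a) holds.

For (b), choose $m>0$ such that $|a|\le\ell_{m-1}$ and $x'(l)=x(l)+a$ for all $l\ge m$. The maps $P^n_0,\dots,P^n_{m-1}$ together move a point by at most $4\ell_{m-1}$. Hence, for $n\ge m$, the points $T^n_0(0)$ computed from $x$ and from $x'$ have the forms
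\[
T^n_m(y_n)\qquad\text{and}\qquad T^n_m(y'_n-a)+a ,
\]
where $T^n_m$ is computed from $x$ and $|y_n|,|y'_n|\le4\ell_{m-1}$. Both arguments lie in the ball of radius $\varepsilon\ell_m/2$ about $0$. By $(**)$, for almost all $n$ the two points differ by $a$, and then they have the same number. \qed

\begin{lemma}\label{convert}
Let $\Gamma$ be a group of finite positive torsion-free rank, written as the union of a chain of finitely generated subgroups $\Gamma_n$ ($n\in\omega$). Let $\pi=(\pi_n)_n\colon\Gamma\to(\Q/\Z)^\omega$ be a monomorphism. There are functions $s_n\colon(\Q/\Z)^{n+1}\to\Gamma$ such that for all $x\in(\Q/\Z)^\omega$ and $\gamma\in\Gamma$,
\[
s_n\bigl((x+\pi\gamma)[n]\bigr)-s_n(x[n])=\gamma\qquad\text{for almost all }n .
\]
For a fixed chain, $s_n$ depends only on the restrictions of $\pi_0,\dots,\pi_n$ to $\Gamma_n$.
\end{lemma}

\proof
Fix a homomorphism $\gamma\mapsto\bar\gamma$ from $\Gamma$ to $\Q^d$ whose kernel is the torsion subgroup. The set $\{\gamma\in\Gamma_j\colon|\bar\gamma|\le R_j\}$ is finite. Define $n_0<n_1<\cdots$, each as small as possible, so that no non-zero member of this set lies in
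\[
K_j=\{\gamma\in\Gamma_j\colon(\pi\gamma)[n_j]=0\} .
\]
Then $K_j$ is mapped isomorphically onto a group $\Lambda_j\se\R^d$ as in Lemma~\ref{markers}.

The group $\Gamma_j/K_j$ acts freely on $(\Q/\Z)^{n_j+1}$ by translation. By choosing a point in each orbit we get an equivariant map $o_j\colon(\Q/\Z)^{n_j+1}\to\Gamma_j/K_j$. Let $\tilde x(j)$ be the image of $o_j(x[n_j])$ in $\R^d/\Lambda_j$. For $n_j\le n<n_{j+1}$, let $s_n(x[n])$ be the unique member of the coset $o_j(x[n_j])$ whose image in $\R^d$ is $S_j(\tilde x[j])$. Put $s_n=0$ for $n<n_0$.

Replacing $x$ by $x+\pi\gamma$ adds $\bar\gamma$ to almost all $\tilde x(j)$. So for large $n$ the element $s_n((x+\pi\gamma)[n])-s_n(x[n])-\gamma$ lies in $K_j$ and has image $0$ in $\R^d$. It is therefore $0$. Since $n_j\ge j$, the last assertion holds if all choices are made by fixed well-orderings. \qed

Together with Theorem~\ref{necthm}, the following result finishes the proof of Theorem~\ref{main}.

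\begin{theorem}
Let $\eta$ be a system as in Theorem~\ref{necthm}, of width at most $2$ and size at most $\aleph_2$. Then a refinement of a stationary subsystem of $\eta$ satisfies monochromatic uniformization over $\Zp$ for every prime $p$.
\end{theorem}

\proof
Suppose that $f_0(\eta^0_i[n])+f_1(\eta^1_i[n])=\pi_n(\gamma)$ for all $n$, where $\pi$ is as in Lemma~\ref{convert}. Then
\begin{equation}\label{shares}
s_n\bigl(\langle f_0(\eta^0_i[m])\colon m\le n\rangle\bigr)-s_n\bigl(\langle-f_1(\eta^1_i[m])\colon m\le n\rangle\bigr)=\gamma
\end{equation}
for almost all $n$. If $s_n$ can be read from each of the two nodes, then the first term is a function of $\eta^0_i[n]$ and the second is a function of $\eta^1_i[n]$. In width $1$, take $f_1=0$ and combine the two terms.

First consider the primes $p$ such that $pH_i\neq H_i$ for all $i$. These are all the primes in case (A), and all except $q$ in case (B). Since $\Ext(H_i,J_p)=0$, a non-zero homomorphism $H_i\to\Z/p\Z$ is induced by a homomorphism into $J_p$. So there is $e_{i,p}\in\Q_p^r$ such that $H_i\cdot e_{i,p}$ lies in $J_p$ and contains a unit. Fix a chain of finitely generated subgroups $\Gamma^p_n$ with union $\Gamma^p=\Q^r\oplus\Zp$, and define
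\[
\pi^{i,p}_n(a,t)=v_{i,n}\cdot a+(v_{i,n}\cdot e_{i,p})\,t .
\]
The map $\pi^{i,p}$ is injective. For if $\pi^{i,p}(a,t)=0$ and $p^jt=0$, then $p^ja$ defines a homomorphism $H_i\to\Z$. Hence $a=0$, and then $t=0$ by the choice of $e_{i,p}$.

Refine the system by attaching to $\eta^k_i(n)$ the restrictions of $\pi^{i,p}_0,\dots,\pi^{i,p}_n$ to $\Gamma^p_n$, for all such primes $p\le n$. There are only countably many possible labels. The function $s_n$ belonging to $\pi^{i,p}$ can now be read from the nodes whenever $n\ge p$.

Given $b\colon I\to\Zp$, choose representatives $\tilde b(i)\in\Z[1/p]$ and apply (\ref{W}) to $c(i)=\tilde b(i)e_{i,p}$. The right-hand side of (\ref{W}) is $\pi^{i,p}_n(a(i),ub(i))$. Project the two terms of (\ref{shares}) to $\Zp$ and multiply them by $u^{-1}$. The resulting functions uniformize $b$.

There remains the prime $q$ in case (B). Since there is no measurable cardinal $\le\aleph_2$, the set $I$ splits into two stationary parts $I_0$ and $I_1$. Put $e_0=1$ and choose $e_1\in\Q_q\setminus\Q$. Given colourings $b_j\colon I_j\to Z(q^\infty)$, apply (\ref{W}) to the colouring which is $\tilde b_j(i)e_j$ on $I_j$. For at least one $j$, the number $\xi=ue_j$ is irrational. On $\Q\oplus\Z[1/q]$ define
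\[
\pi_n(a,t)=aq^{-n}+\{\xi tq^{-n}\}_q .
\]
If all these values vanish, their $q$-primary components show that $a+\xi t=0$, whence $a=t=0$. So $\pi$ is injective. It does not depend on $i$, so (\ref{shares}) applies on $I_j$, with $\gamma=(a(i),\tilde b_j(i))$, and uniformizes $b_j$.

Thus $I_0$ and $I_1$ cannot both carry a colouring that fails to be uniformizable over $Z(q^\infty)$. Restrict the system to a part which carries none. \qed

\section{Consistency of failure at $\aleph_3$}\label{cons}

This section proves Theorem~\ref{sharp}. The ground model is obtained from L by adding Cohen reals $r_\alpha\in{}^\omega2$ ($\alpha<\omega_3$). Let $q_0<q_1<\cdots$ be the primes.

We begin with the group. Its configuration comes from Kuratowski's characterization of the alephs \cite{Ku}, and is similar to the one used for $\aleph_n$-free groups in \cite{Sh07}. A {\bf point} is an element $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ of $(\omega_3)^3$. The {\bf line} $\ell_k(\zeta)$ consists of the points which agree with $\zeta$ except possibly in place $k$. A {\bf variable of level $n$} on the line $\ell$ is a pair $(\ell,s)$ with $s\in{}^n2$. The variables of $\zeta$ are
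\[
\vartheta^k_\zeta(n)=(\ell_k(\zeta),\,r_{\zeta_k}\rest n)\qquad(k<3,\ n\in\omega).
\]
Two distinct points share only finitely many variables. If they share none of level $m$, they share none of higher level.

The system $\vartheta$ is stationary in every extension with the same cardinals. Indeed, under a countable-to-one choice of nodes, each line is used by only countably many points. Choose $\zeta_2<\omega_3$ so that no point of $\omega_1\times\omega_2\times\{\zeta_2\}$ uses its line $\ell_2$. Next choose $\zeta_1<\omega_2$ so that no point of $\omega_1\times\{\zeta_1\}\times\{\zeta_2\}$ uses its line $\ell_1$. Finally choose $\zeta_0<\omega_1$ so that $\zeta$ does not use $\ell_0(\zeta)$. Then $\zeta$ uses no line, a contradiction.

Let $G$ be the group of $\vartheta$ with the weights $1/q_n$. It is not free, by Theorem~\ref{suffthm}. For a family $a$ of elements $a_\zeta(n)\in\Z/q_n\Z$, consider the equations
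\[
E(\zeta,n):\qquad\sum_{k<3}g(\vartheta^k_\zeta(n))\equiv a_\zeta(n)+g(\zeta)\pmod{q_n} .
\]
The unknown $g$ assigns an integer to each point and an element of $\Z/q_n\Z$ to each variable of level $n$.

If these equations have a solution for every $a$, then $G$ is a Whitehead group. To see this, extend a given $\chi\colon G\to\Q/\Z$ to $V$, and choose rationals $b_\zeta$ representing $\chi(y_\zeta)$. Define $a$ by $\chi(y_\zeta/q_n)=(b_\zeta+a_\zeta(n))/q_n$, and let $g$ be a solution. Put $h(y_\zeta)=b_\zeta-g(\zeta)$. For $t$ of length $n+1$, let $h(x_{k,t})$ represent $\chi(x_{k,t})-g(t(n))/q_n$. Then $h\rest G$ lifts $\chi$.

\medskip

We now define the forcing. Let $Q(a)$ be the set of finite partial assignments $\sigma$ which can be extended to all variables so that $E(\zeta,n)$ holds for every point $\zeta$ in the domain of $\sigma$ and every $n$. Larger assignments are stronger. A finite assignment has {\bf height} $m$ if:
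\begin{itemize}
\item all the variables in its domain have level less than $m$;
\item its domain contains, for each of its points, all variables of that point of level less than $m$;
\item no two of its points share a variable of level $m$.
\end{itemize}
Such an assignment belongs to $Q(a)$ exactly when its points satisfy their equations for $n<m$. Every condition extends to one of any sufficiently large height. A new point can be added by first assigning its variables up to a large height and then using the Chinese remainder theorem. So $Q(a)$ adds a solution of all the equations.

Call a set $X$ of points and variables {\bf saturated} if it contains all or none of the variables on each line, and contains the variables on the three lines through each of its points. We then speak of a line being in $X$ or outside $X$.

\begin{lemma}\label{onestep}
Let $X$ be saturated. Let $\sigma,\tau\in Q(a)$, where $\sigma$ has a height $m$, the domain of $\tau$ lies in $X$, and $\sigma\rest X\se\tau$. If each point of $\sigma$ outside $X$ lies on a line outside $X$, then $\sigma\cup\tau\in Q(a)$.
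\end{lemma}

\proof
On the variables in $X$ use a solution extending $\tau$. Outside $X$ use $\sigma$ where it is defined, and arbitrary values elsewhere. The only required equations which may fail are the $E(\zeta,n)$ where $\zeta$ is a point of $\sigma$ outside $X$ and $n\ge m$. Correct such an equation by changing its variable on a line outside $X$. This variable is not assigned by $\sigma\cup\tau$ and occurs in no other required equation. \qed

It follows that $Q(a)$ is c.c.c. The support of a point is the set of its entries, and the support of a variable is the set of fixed entries of its line. Among uncountably many conditions with heights, the $\Delta$-system lemma gives two, $\sigma$ and $\tau$, with the same restriction to the objects supported in the intersection of their supports. Apply Lemma~\ref{onestep} to the set $X$ of all objects supported in the support of $\tau$.

Iterate posets $Q(\dot a^\xi)$, $\xi<\omega_4$, with finite support, so that every family $a$ in the final model is treated. Then clause (i) of Theorem~\ref{sharp} holds.

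For the other clauses we need a concrete form of the iteration. Let $D$ consist of one copy of the points and variables for each stage $\xi$, and let $D_\xi$ be the part belonging to the stages below $\xi$. The generic object is an assignment on $D$. The iteration is equivalent to the poset $\PP$ of finite assignments which are included in the generic one with non-zero Boolean value. Write $\sigma(\xi)$ for the part of $\sigma$ at stage $\xi$. For each $\xi,\zeta,n$ fix a countable maximal antichain $A(\xi,\zeta,n)$ which decides $\dot a^\xi_\zeta(n)$ and whose members have domains in $D_\xi$.

A finite assignment $\sigma$ is {\bf determined} if each non-empty $\sigma(\xi)$ has a height $m$ such that, for all points $\zeta$ of $\sigma(\xi)$ and all $n<m$, $\sigma$ includes a member of $A(\xi,\zeta,n)$ and satisfies $E(\zeta,n)$ with the value so decided. By induction on the stages, determined assignments belong to $\PP$.

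A set $X\se D$ is {\bf closed} if it is saturated at each stage and, whenever it contains the point $\zeta$ at stage $\xi$, it includes the domains of the members of all the $A(\xi,\zeta,n)$. The sets $D_\xi$ are closed, and so are unions and intersections of closed sets. The restriction of a determined assignment to a closed set is determined.

A condition with domain in a closed set $X$ has a determined extension with domain in $X$ and with heights as large as we please. To find one, take a generic assignment which includes the condition. Add from it the variables and antichain members needed at the last stage, then treat the greatest earlier stage which now occurs, and so on. The stages decrease, so the process stops.

\begin{lemma}\label{amalg}
Let $X$ be closed, let $\tau\in\PP$ have domain in $X$, and let $\sigma$ be determined with $\sigma\rest X\se\tau$. If each point of $\sigma$ outside $X$ lies, at its stage, on a line outside $X$, then $\sigma\cup\tau\in\PP$.
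\end{lemma}

\proof
We may extend $\tau$ within $X$ so that it is determined. Inductively, $(\sigma\cup\tau)\rest D_\xi$ is a condition which forces both $\sigma(\xi)$ and $\tau(\xi)$ into $Q(\dot a^\xi)$. By Lemma~\ref{onestep} it forces the same for their union. \qed

The next lemma is the central step. By a {\bf model} we mean an elementary submodel, of any cardinality, of a fixed large $H(\theta)$, which has the iteration and the data fixed above as elements.

\begin{lemma}\label{key}
Let $N_0,N_1,N_2$ be models, let $Y=D\cap(N_0\cup N_1\cup N_2)$, and let $\dot e_j\in N_j$ be names for elements of $\Zp$. Suppose that $\sigma$ is determined, with all heights at least $p$, and forces $\dot e_0+\dot e_1+\dot e_2=0$. Then $\sigma\rest Y$ forces the same.
\end{lemma}

\proof
Call a condition {\em null} if it forces the sum to be $0$. Choose in $N_j$ a maximal antichain $B_j$ deciding $\dot e_j$. It is countable, so its members have domains in $N_j$. Call a condition {\em decisive} if it includes a member of each $B_j$. A condition which is not null has a decisive extension giving a non-zero sum, obtained by adding only coordinates in $Y$.

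Since $\sigma$ has finitely many stages, it is enough to fix one stage $\xi$, assume that $\sigma\rest(Y\cup D_{\xi+1})$ is null, and prove that $\sigma\rest(Y\cup D_\xi)$ is null. Put
\[
X_j=(D\cap N_j)\cup D_\xi,\qquad X=X_0\cup X_1\cup X_2,\qquad C=\bigcup_{j\ne j'}(X_j\cap X_{j'}) .
\]
These sets are closed. If two lines through a point are in $X_j$, then so is the point. It follows that each of the sets
\[
X_0\cup X_1,\qquad X_0\cup C=X_0\cup(X_1\cap X_2),\qquad C
\]
contains every point whose three lines it contains. (For $C$, note that if each of three lines is in two of the $X_j$, then at least two of the $X_j$ contain two of the lines.) So the hypothesis on lines in Lemma~\ref{amalg} is automatic for these three sets.

Let $Z$ be the set of points of $\sigma$ at stage $\xi$ which are outside $X$ but have all three lines in $X$. Each line through such a point is in exactly one $X_j$, and each $X_j$ contains one of them. The set $X\cup Z$ is closed. Put $\sigma'=\sigma\rest(X\cup Z)$. By Lemma~\ref{amalg}, every extension of $\sigma'$ with domain in $X\cup Z$ is compatible with $\sigma\rest(Y\cup D_{\xi+1})$. Hence $\sigma'$ is null, and we may assume that $Z\ne\emptyset$. Let $m$ be the height of $\sigma(\xi)$.

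Let $\tau\supseteq\sigma\rest X$ be decisive, with domain in $X$. We must show that $\tau$ gives the sum $0$. Extending it within $X$, we may assume that $\tau$ is determined and that $\tau(\xi)$ has a height $L>m$ such that:
\begin{itemize}
\item $\tau$ assigns all variables of level less than $L$ of the points of $Z$;
\item $\tau$ includes members of $A(\xi,\zeta,n)$ for $\zeta\in Z$ and $n<L$;
\item no point of $Z$ shares a variable of level $L$ with a point of $\tau(\xi)$.
\end{itemize}
Put
\[
K=\prod_{\zeta\in Z}\ \prod_{m\le n<L}\Z/q_n\Z .
\]
Since $m\ge p$, the order of $K$ is prime to $p$. The variables of the points of $Z$ at levels in $[m,L)$ are distinct and lie outside $C$. The values which an assignment gives to those in $X_j$ form an element of $K$, which we call its {\em $j$-share}. Let $s\in K$ list the right-hand sides of the corresponding equations, as fixed by $\tau\rest D_\xi$ and $\sigma\rest Z$. Put
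\[
\Pi=\{(y_0,y_1,y_2)\in K^3\colon y_0+y_1+y_2=s\} .
\]

For $y\in\Pi$ define $\sigma_y$ as follows. Start with $\sigma'\cup\tau\rest D_\xi$. For the points of $\sigma(\xi)$ in $X$, assign their variables of level less than $L$ as $\tau$ does. For the points of $Z$, assign the shares $y_0,y_1,y_2$. Then $\sigma_y$ is determined, with height $L$ at stage $\xi$, and $\sigma_y\rest C\se\tau\rest C$.

Now go through the finite set $\Pi$, starting with $\rho=\tau\rest C$. At the step for $y$, Lemma~\ref{amalg} gives $\rho\cup\sigma_y\in\PP$. Extend this to a determined and decisive condition $\tau_y$, and replace $\rho$ by $\tau_y\rest C$. At the end, $\rho$ includes $\tau\rest C$ and all the $\tau_y\rest C$. Each $\tau_y$ extends $\sigma'$ and is therefore null.

\smallskip
\noindent{\em Claim.} Let $\tau'$ and $\tau''$ be among $\tau$ and the $\tau_y$. Suppose that the $0$-share of $\tau'$, the $1$-share of $\tau''$ and the $2$-share of $\tau$ add up to $s$. Then the values given to $\dot e_0$ by $\tau'$, to $\dot e_1$ by $\tau''$ and to $\dot e_2$ by $\tau$ add up to $0$.
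\smallskip

Apply Lemma~\ref{amalg} first over $C$ and then over $X_0\cup C$. This shows that
\[
\nu=\rho\cup(\tau'\rest X_0)\cup(\tau''\rest X_1)
\]
is a condition. Let $\mu$ consist of $\tau\rest X_2$, of $\sigma\rest Z$, and of the values which $\nu$ gives to the variables of level less than $L$ of the points of $Z$. By the choice of $L$ and the hypothesis on the shares, $\mu$ is determined. Also $\mu\rest(X_0\cup X_1)\se\nu$. A third application of Lemma~\ref{amalg}, over $X_0\cup X_1$, gives $\mu\cup\nu\in\PP$. This condition extends $\sigma'$ and gives the three names the stated values. The claim follows.

The claim also holds with the indices permuted. In the claim, $\tau''$ can be chosen as a function of the $0$-share of $\tau'$. So the value given to $\dot e_0$ by $\tau$ or by a $\tau_y$ depends only on its $0$-share, and similarly for the other indices. Let $F_j\colon K\to\Zp$ be the resulting functions. Since the $\tau_y$ are null,
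\[
F_0(y_0)+F_1(y_1)+F_2(y_2)=0\qquad\text{for all }y\in\Pi .
\]
Comparing $(y_0+z,0,s-y_0-z)$ with $(y_0,z,s-y_0-z)$ gives
\[
F_0(y_0+z)-F_0(y_0)=F_1(z)-F_1(0).
\]
Thus $F_0-F_0(0)$ is a homomorphism from $K$ to $\Zp$, and it must be zero. By symmetry all three functions are constant, and the constants add up to $0$. Hence $\tau$ gives the sum $0$. \qed

\begin{lemma}\label{three}
Let $\eta$ be a stationary system of size at most $\aleph_3$. There are models $N_0,N_1,N_2$, containing $\eta$ and any prescribed parameter, and an index $i$ outside their union, all of whose nodes lie in their union.
\end{lemma}

\proof
Consider only models containing $\eta$ and the parameter, and suppose that the conclusion fails. We prove by induction on $n\le3$ that if $U$ is a union of at most $3-n$ models, and $J\se I\setminus U$ has size at most $\aleph_n$, then $J$ has a countable-to-one choice of nodes outside $U$. The case $n=3$ contradicts stationarity.

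The case $n=0$ follows from our supposition. For the step to $n+1$, cover $J$ by a continuous chain $M_\alpha$ ($\alpha<\omega_{n+1}$), where $M_0=\emptyset$ and the other terms are models of size at most $\aleph_n$. Apply the induction hypothesis to $U\cup M_\alpha$ and $J\cap(M_{\alpha+1}\setminus M_\alpha)$. The nodes chosen lie in $M_{\alpha+1}\setminus M_\alpha$, so the union of these choices is countable-to-one. \qed

\noindent{\sc Proof of Theorem~\ref{sharp}.}
It remains to prove (ii) and (iii). Every non-zero group has a non-zero homomorphism to some $\Zp$. So fix $p$ and a non-zero $b\in\Zp$, and call a system {\em good} if all its colourings with values in $\{0,b\}$ can be uniformized over $\Zp$. For (ii), it suffices to show that no stationary system in the final model is good.

First let $\eta$ be a stationary system of size at most $\aleph_3$. A copy of it belongs to an intermediate extension and is stationary there. The rest of the iteration has the same form as the whole, so we may take that extension as the ground model. Choose distinct variables $t_i$ ($i\in I$) of level $0$ at the first stage. Let $\dot c(i)$ be $0$ or $b$ according as the generic value of $t_i$ is $0$ or $1$.

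Suppose that $\sigma_0$ forces that functions $\dot f_k$ uniformize $\dot c$. Apply Lemma~\ref{three} with these objects as parameters, and let $Y$ be as in Lemma~\ref{key}. Then $t_i\notin Y$. For each $n$, the sum $\sum_k\dot f_k(\eta^k_i[n])$ can be grouped into three terms, named in $N_0$, $N_1$ and $N_2$ respectively.

By Lemma~\ref{amalg} we can extend $\sigma_0$ by giving $t_i$ the value $0$. Extend further to a determined $\sigma$, with heights at least $p$, which for some $n_0$ forces the sum to be $0$ for all $n\ge n_0$. By Lemma~\ref{key}, applied for each $n$, the condition $\sigma\rest Y$ forces the same. But $\sigma\rest Y$ extends $\sigma_0$, and by Lemma~\ref{amalg} it can be extended by giving $t_i$ the value $1$. This is a contradiction.

For larger systems we use the fact that, in the final model, $\diamondsuit_\kappa(E)$ holds for every regular $\kappa\ge\aleph_4$ and every stationary $E\se\kappa$. This is standard for a c.c.c.\ extension of L by a poset of size $\aleph_4$. For $\kappa=\aleph_4$, the principle $\diamondsuit^*_\kappa$ is preserved. For larger $\kappa$, the set $E$ has a stationary subset in L, and diamond on that subset is preserved.

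Suppose there is a good stationary system, and take one of least size $\kappa$, with $I=\kappa$. Then $\kappa\ge\aleph_4$, and all smaller subsystems are non-stationary. A system is non-stationary exactly when the sets $\{\text{nodes of }i\}\times\omega$ have a transversal. So $\kappa$ is regular, by singular compactness.

Let $T_\alpha$ be the set of nodes of the indices below $\alpha$. Let $E$ be the set of $\alpha$ such that some interval $[\alpha,\beta)$, $\beta<\kappa$, has no countable-to-one choice of nodes outside $T_\alpha$. Then $0\notin E$. The set $E$ is stationary, since otherwise we could combine choices on the consecutive intervals of a club.

For $\alpha\in E$, divide such an interval according to the set of those $k$ for which $\eta^k_i$ has a node outside $T_\alpha$. One class $J_\alpha$, with associated set $K_\alpha$, still has no countable-to-one choice outside $T_\alpha$. If $K_\alpha\ne\emptyset$, the system $\{\eta^k_i\colon i\in J_\alpha,\ k\in K_\alpha\}$ is stationary: a countable-to-one choice stays countable-to-one when its nodes are lengthened so as to leave $T_\alpha$. By minimality this system is not good. So there is $c_\alpha\colon J_\alpha\to\{0,b\}$ which cannot be uniformized using only the sequences with $k\in K_\alpha$. The same is trivially true if $K_\alpha=\emptyset$.

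By subtraction, two tuples of functions which agree on $T_\alpha$ cannot uniformize $0$ and $c_\alpha$ respectively on $J_\alpha$. Intersect $E$ with a club so that the $J_\alpha$ are disjoint, and use $\diamondsuit_\kappa(E)$ to guess tuples of functions on $T_\alpha$. Colour $J_\alpha$ by $c_\alpha$ if the guess at $\alpha$ extends to a uniformization of $0$ on $J_\alpha$. Use the colour $0$ everywhere else. A uniformization of this colouring would give a contradiction at any $\alpha$ where it is guessed. This proves (ii).

For (iii), let a ladder system on a stationary set $S\se\kappa$ be given. Here a uniformizing function must take the colour of $\delta$ on a final segment of the ladder at $\delta$. If $\kappa\ge\aleph_4$, then $\diamondsuit_\kappa(S)$ gives a colouring with no uniformization. If $\kappa\le\aleph_3$, use the generic colouring above, and in place of Lemma~\ref{three} take one model $N=N_0=N_1=N_2$ with $N\cap\kappa=\delta\in S$. It contains every term of the ladder at $\delta$, but not $\delta$. Lemma~\ref{key} gives the same contradiction as before. \qed

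\noindent{\bf Remark.} Width $2$ cannot be reduced to width $1$ at $\aleph_2$. Repeat the construction with $(\omega_2)^2$ in place of $(\omega_3)^3$, with $\aleph_2$ Cohen reals, and with an iteration of length $\omega_3$. This gives a non-free Whitehead group of cardinality $\aleph_2$. For a stationary system of width $1$, the countable Skolem hulls of the nodes (with the parameters) increase along each sequence, and some index lies in none of the hulls of its own nodes. So one model $N$ suffices in Lemma~\ref{three}. Every point outside $N$ lies on a line outside $N$, so Lemma~\ref{key} for this one model is immediate from Lemma~\ref{amalg}. The diamond argument does not increase the width. Hence, in this extension, no stationary system of width $1$ satisfies monochromatic uniformization even for two colours.

\section{One prime}\label{one}

In \cite[\S5]{EMS} the following statement is proved for countable p.i.d.'s with a finite number of primes greater than one, and it is asked whether it holds when there is just one prime.

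\begin{theorem}
Let $R$ be a countable p.i.d.\ with exactly one prime $p$. If there is a non-free hereditarily separable $R$-module of cardinality $\aleph_1$, then there is a non-free Whitehead $R$-module of cardinality $\aleph_1$.
\end{theorem}

\proof
Let $Q$ be the quotient field, and let $\hat R$ and $\hat Q$ be the completions. Replace $\Z,\Q,J_p,\Q_p$ by $R,Q,\hat R,\hat Q$, and replace ``basic'' by ``non-free''. The proofs of the first half of Lemma~\ref{lift}, of Lemma~\ref{decomp} and of the first two assertions of Theorem~\ref{necthm} are unchanged. They give a stationary system $\{\eta_i\colon i<\omega_1\}$ of width $1$ satisfying (\ref{W}). The weights $v_{i,n}$ may be chosen at will in certain non-free modules $H_i$ with $R^r\se H_i\se Q^r$.

The $\hat R$-module $\hat RH_i=H_i+\hat R^r$ is not finitely generated. A torsion-free $\hat R$-module of finite rank is the direct sum of a free and a divisible module \cite{Ka}. So $\hat RH_i$ contains a line $\hat Qw_i$ with $w_i\ne0$. Choose $v_{i,n}\equiv p^{-2n}w_i\pmod{\hat R^r}$, and let $D_i=w_i\cdot Q^r$, a countable $Q$-subspace of $\hat Q$. Multiplying (\ref{W}) by $p^{2n}$, we obtain:
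\begin{quote}
$(\dagger)$ for every $b\colon\omega_1\to\hat Q$ there are a unit $u$, elements $d(i)\in D_i$, and a function $f$ on the nodes such that, for each $i$, $f(\eta_i[n])\equiv d(i)+ub(i)\pmod{p^n\hat R}$ for almost all $n$.
\end{quote}

Choose distinct non-zero $\xi_i\in\hat R$ such that any two of the spaces $\xi_i^{-1}D_i$ meet only in $0$. This can be done by recursion, because each step excludes only countably many values. Enumerate $D_i$ as $\{d_{i,j}\colon j\in\omega\}$. Refine the system so that $\eta_i(n)$ records $\xi_i,d_{i,0},\dots,d_{i,n}$ modulo $p^n\hat R$.

We first show that every colouring $t\colon\omega_1\to R$ can be uniformized. Apply $(\dagger)$ to $b(i)=t(i)\xi_i$. As in \cite[\S2]{EMS}, we take the least consistent guess. Fix an ordering of $\omega\times R$ of type $\omega$. At the node $\eta_i[n]$, find the first pair $(j,t')$, if there is one, such that $j\le n$ and
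\[
d_{i,j}+ut'\xi_i\equiv f(\eta_i[n])\pmod{p^n\hat R},
\]
and output $t'$. For large $n$ this is the first pair satisfying $d_{i,j}+ut'\xi_i=d(i)+ut(i)\xi_i$. Then $t'=t(i)$ unless $u\in\xi_i^{-1}D_i$, and this happens for at most one $i$. Correct the output on the nodes of that index. Since the $\xi_i$ are distinct, only finitely many nodes of any other index are affected.

Now let $b\colon\omega_1\to\hat R$ be arbitrary. Apply $(\dagger)$, and use the previous paragraph to uniformize an index $j$ with $d_{i,j}=d(i)$. Subtracting $d_{i,j}$ and dividing by $u$, we get a function whose value at $\eta_i[n]$ is $b(i)$ modulo $p^n\hat R$ for almost all $n$. Fix digits in $R$ for $p$-adic expansions. Then there is an $R$-valued function $g$ such that $g(\eta_i[m+1])$ is the $m$th digit of $b(i)$ for almost all $m$. Consequently there are $a(i)\in R$ such that
\[
p^{-n}\sum_{m<n}g(\eta_i[m+1])p^m\equiv p^{-n}(a(i)+b(i))\pmod{\hat R}
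\]
for all $n$. The left-hand side is a function of $\eta_i[n]$. Since $\hat Q=Q+\hat R$, this proves (\ref{W}) for the weights $p^{-n}$, with $u=1$.

By the proof of Theorem~\ref{suffthm}, the module of this weighted system is not free, and all its homomorphisms to $Q/R$ lift to $Q$. It is therefore a Whitehead module. \qed

The second question of \cite{EMS}, whether over such rings every hereditarily separable module of cardinality $\aleph_1$ is itself a Whitehead module, is not settled here. Our results also leave the following questions open:

\begin{quote}
Is the conclusion of Theorem~\ref{sharp} consistent with GCH? In Theorem~\ref{main}(i), can one always take $r=1$ and $u=1$?
\end{quote}

\begin{thebibliography}{99}

\bibitem{BGI} E. Boyle, N. Gilboa and Y. Ishai, {\em Breaking the circuit size barrier for secure computation under DDH}, Advances in Cryptology, CRYPTO 2016, Springer, 2016.

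\bibitem{EM} P. C. Eklof and A. H. Mekler, {\em Almost Free Modules: Set-theoretic Methods}, North-Holland, 1990.

\bibitem{EMS} P. C. Eklof, A. H. Mekler and S. Shelah, {\em Hereditarily separable groups and monochromatic uniformization}, Israel J. Math. {\bf 88} (1994), 213--235; arXiv:math/0406552.

\bibitem{ES} P. C. Eklof and S. Shelah, {\em A combinatorial principle equivalent to the existence of non-free Whitehead groups}, Contemp. Math. {\bf 171} (1994), 79--98; arXiv:math/9403220.

\bibitem{GJ} S. Gao and S. Jackson, {\em Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. {\bf 201} (2015), 309--383.

\bibitem{Ka} I. Kaplansky, {\em Infinite Abelian Groups}, revised edition, University of Michigan Press, 1969.

\bibitem{Ku} K. Kuratowski, {\em Sur une caract\'erisation des alephs}, Fund. Math. {\bf 38} (1951), 14--17.

\bibitem{PS} M. Po\'or and S. Shelah, {\em Between Whitehead groups and uniformization}, arXiv:2203.12585.

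\bibitem{Sh75} S. Shelah, {\em A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. {\bf 21} (1975), 319--349.

\bibitem{Sh07} S. Shelah, {\em $\aleph_n$-free abelian group with no non-zero homomorphisms to $\Z$}, Cubo {\bf 9} (2007), 59--79.

\end{thebibliography}

\end{document}
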